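\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lema}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{defe}[subsection]{Definition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\CC}{\mathbb C}

\title{The Galois group of the Beauville--Narasimhan--Ramanan covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A general fibre of the Hitchin map is an abelian variety, and it maps rationally, with finite degree $N$, onto the moduli space of bundles. In this paper we determine the Galois group of this covering for every simple, simply connected group $G$ and every curve of genus at least two. It is the symmetric group $S_N$ if $G$ has an invariant polynomial of odd degree, and the hyperoctahedral group $W(B_{N/2})$ otherwise. We also show that the Galois group of the Hitchin map on a general cotangent space is $S_N$ and $W(D_{N/2})$, respectively.

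\section{\textbf{Introduction}}

Many questions about vector bundles on a curve can be answered by passing to line bundles on a spectral curve. The basic tool is due to Beauville, Narasimhan and Ramanan \cite{BNR}, who used it to compute the space of generalised theta functions of level one. Let $C$ be a smooth projective complex curve of genus $g\geq 2$. They showed that the direct image defines a dominant, generically finite rational map from the Prym variety of a spectral curve to the moduli space of bundles on $C$ with trivial determinant. One would like to know the Galois group of this covering. It governs, for example, whether there are varieties in between the two, and whether the line bundle can be recovered from its direct image by radicals.

The question makes sense for any simple, simply connected complex group $G$. Let $M$ be the moduli space of semistable $G$-bundles on $C$, let $d_1,\dots,d_r$ be the degrees of the basic invariant polynomials, and let $B:=\oplus_i H^0(C,K^{d_i})$ be the Hitchin base. The Hitchin map $h$ gives two coverings (\cite{Hi87}, \cite{Fa}):
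\begin{enumerate}
\item for general $b\in B$, the fibre $A_b:=h^{-1}(b)$ is a torsor under an abelian variety, and forgetting the Higgs field is a dominant rational map $\pi_b:A_b\dashrightarrow M$;
\item for general $E\in M$, the restriction $h_E:H^0(C,\ad E\otimes K)\rightarrow B$ is a finite morphism.
\end{enumerate}
Both have as general fibre the set of Higgs fields on $E$ with invariants $b$. Their common degree is
\begin{equation}\label{degree}
N=\prod_{i=1}^r d_i^{(2d_i-1)(g-1)}.
\end{equation}

The map $\pi_b$ is the spectral cover in the approach of Donagi and Pantev to Hecke eigensheaves \cite{DP}. The fibre of $h_E$ over the origin gives a multiplicity algebra in the sense of Hausel and Hitchin (\cite{HH}, \cite{Hi22}). For rank two and small genus, the geometry of these maps is described in \cite{DPS} and \cite{Hi22}. Both Galois groups are transitive, but we are not aware of a determination of them in the literature. The results on general polynomial systems, such as \cite{Es}, do not apply, because the equations $h_E(\phi)=b$ are far from general.

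There is one obvious constraint. We say that $G$ is of \textbf{even type} if all the $d_i$ are even, and of \textbf{odd type} otherwise. The odd types are $A_r$ with $r\geq 2$, $D_r$ with $r$ odd, and $E_6$. For even type the solutions come in pairs $\pm\phi$. The Galois groups then lie in the group $W(B_{N/2})$ of signed permutations. We show that, for $\pi_b$, there is no other constraint.

\begin{thm}\label{main1}
Let $C$ be any smooth projective complex curve of genus $g\geq 2$, and let $G$ be simple and simply connected. For general $b\in B$, the Galois group of $\pi_b:A_b\dashrightarrow M$ is
\begin{enumerate}
\item the symmetric group $S_N$, if $G$ is of odd type;
\item the group $W(B_{N/2})=(\mathbb Z/2)^{N/2}\rtimes S_{N/2}$, if $G$ is of even type.
\end{enumerate}
In particular, it is $S_N$ for vector bundles of rank at least three with trivial determinant.
\end{thm}

\begin{thm}\label{main2}
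Under the same hypotheses, for general $E\in M$, the Galois group of $h_E$ is $S_N$ if $G$ is of odd type, and $W(D_{N/2})=(\mathbb Z/2)^{N/2-1}\rtimes S_{N/2}$ if $G$ is of even type.
\end{thm}

\begin{coro}\label{cor}
Let $b$ and $E$ be general.
\begin{enumerate}
\item For odd type, there is no field strictly between $\CC(M)$ and $\CC(A_b)$. For even type there is exactly one, the fixed field of $\phi\mapsto-\phi$.
\item The coverings $\pi_b$ and $h_E$ are solvable by radicals only when $G=SL_2$ and $g=2$.
\end{enumerate}
\end{coro}

As in Harris's work on enumerative problems \cite{Ha}, we produce a transposition and enough transitivity. We obtain both by degenerating $E$ to a bundle with a non-zero nilpotent Higgs field, that is, to a wobbly bundle \cite{DP}. In \S3 and \S4 we find a divisor $Z$ of such bundles, whose conormal bundle is a reduced component of the nilpotent cone. For $G=SL_2$ it is a theta divisor, and it is one of the wobbly divisors described by Pal and Pauly \cite{PP}. For general $G$ we reach it through the principal $SL_2$, as in Hitchin's construction of a section of $h$ \cite{Hi92}. The main point is that the bundles so obtained lie on a locus of codimension exactly one.

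In \S5 we compactify the covering over $Z$ and give a normal form at infinity. It shows that exactly two of the $N$ Higgs fields escape as $E$ approaches $Z$. The other $N-2$ sweep out an open subset of a vector space, so they are permuted transitively. In \S6 we compute the monodromy along $Z$ and along a second branch divisor, which touches $Z$. The theorems are proved in \S7.

We treat only simply connected groups. In particular, the theorems do not cover vector bundles whose degree is not divisible by the rank; see Remark \ref{other}.

\subsection{Notation and convention}
\begin{enumerate}
\item[$\bullet$] We work over $\CC$. ``General'' means outside a proper Zariski closed subset. Local coordinates are analytic. The Galois group of a covering is that of its Galois closure, or equivalently its monodromy group.
\item[$\bullet$] $K$ is the canonical bundle of $C$, and $\kappa$ is a fixed square root of $K$.
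\item[$\bullet$] $\mathfrak g$ is the Lie algebra of $G$, and $I=(I_1,\dots,I_r)$ are basic invariants, of degrees $2=d_1<d_2\leq\dots\leq d_r$. We put $e_i:=d_i-1$ and $m:=(g-1)\dim G=\dim B$.
\item[$\bullet$] $b_1,\dots,b_m$ are linear coordinates on $B$ adapted to the direct sum. The weight $w_k$ is $d_i$ if $b_k$ is a coordinate on $H^0(K^{d_i})$. We write $\epsilon\cdot b:=(\epsilon^{w_k}b_k)_k$ and $h_k:=b_k\circ h$.
\item[$\bullet$] Thus $N=\prod_k w_k\geq 8$, the smallest weight is $2$, and $\gcd(w_k)$ is $1$ for odd type and $2$ for even type. For even type we put $n:=N/2$.
\end{enumerate}

\section{\textbf{Preliminaries}}

\subsection{On the Hitchin system}\label{facts}
The stack $\Bun$ of $G$-bundles on $C$ is smooth and irreducible of dimension $m$. Let $\Bun^\circ$ be the open substack defined by $H^0(\ad E)=0$. It is a Deligne--Mumford stack, and its cotangent space at $E$ is $H^0(\ad E\otimes K)$. A general bundle is stable and its automorphism group is the centre of $G$. Such bundles form a smooth open subset of $M$ with the same cotangent spaces \cite{Fa}.

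\begin{defe}
A \emph{chart} is a smooth irreducible variety $U$ with an \'etale morphism to $\Bun^\circ$. We write $h:T^*U\rightarrow B$ for the Hitchin map $\phi\mapsto I(\phi)$, and $h_u$ for its restriction to $T^*_uU$.
\end{defe}

The function $h_k$ is homogeneous of degree $w_k$ on the fibres of $T^*U$. We use the following two results.
\begin{enumerate}
\item[(H1)] The functions $h_k$ Poisson commute \cite{Hi87}.
\item[(H2)] Every irreducible component of the nilpotent cone $h^{-1}(0)\subset T^*U$, with its reduced structure, is Lagrangian (\cite{La}, \cite{Fa}, \cite{Gi}).
\end{enumerate}
An irreducible conic Lagrangian subvariety of $T^*U$ is the conormal variety of its image in $U$. So, by (H2), we have $h_u^{-1}(0)=\{0\}$ for $u$ in a dense open subset $U'\subset U$. The morphism $T^*U'\rightarrow U'\times B$ is then finite, of degree $N$ by B\'ezout's theorem.

Recall from \cite{Ko63} that, if $X\in\mathfrak g$ is regular, then $dI_X:\mathfrak g\rightarrow\CC^r$ is surjective with kernel $[\mathfrak g,X]$. This has the following well-known consequence.

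\begin{lema}\label{submersion}
If $\phi\in T^*_uU$ is regular at every point of $C$, then $h:T^*U\rightarrow B$ is a submersion at $(u,\phi)$.
\end{lema}
\begin{proof}
By \cite{BR}, the tangent space is $\mathbb H^1$ of the complex $[\,\cdot\,,\phi]:\ad E\rightarrow\ad E\otimes K$. Let $\mathcal H^0$ and $\mathcal H^1$ be the kernel and the cokernel. The map $dI_\phi$ identifies $\mathcal H^1$ with $\oplus_iK^{d_i}$, and $dh$ is the natural map $\mathbb H^1\rightarrow H^0(\mathcal H^1)$. Its cokernel embeds in $H^2(C,\mathcal H^0)=0$.
\end{proof}

For even type, label a general fibre of either covering as $\pm\phi_1,\dots,\pm\phi_n$. The monodromy commutes with $\phi\mapsto-\phi$, so it lies in $W(B_n)$. The subgroup $W(D_n)$ consists of the elements with an even number of sign changes.

\begin{lema}\label{upper}
If $G$ is of even type and $h_E$ is finite, then the Galois group of $h_E$ is contained in $W(D_n)$.
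\end{lema}
\begin{proof}
Let $\ell$ be a non-zero linear form on $H^0(\ad E\otimes K)$. Its norm $P(b):=\prod_{h_E(\phi)=b}\ell(\phi)$ is a polynomial on $B$. The divisor of $P$ is $\delta\cdot h_E(\ker\ell)$, where $\delta$ is the degree of $\ker\ell$ over its image. Since $-1$ acts non-trivially on $\ker\ell$ and preserves $h_E$, the number $\delta$ is even. Hence $P$ is a square.

Now $P=(-1)^n(\ell(\phi_1)\cdots\ell(\phi_n))^2$. So the non-zero function $\ell(\phi_1)\cdots\ell(\phi_n)$ is single valued, which is the assertion.
\end{proof}

\subsection{On the monodromy of finite coverings}\label{mono}
Let $f:Y\rightarrow S$ be a finite surjective morphism of smooth irreducible varieties, and let $D$ be a component of its branch divisor. Near each point over a general point $s\in D$, the map $f$ has the form $(x_1,x_2,\dots)\mapsto(x_1^e,x_2,\dots)$. Here $e-1$ is the order of vanishing of the Jacobian. In particular,
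\begin{enumerate}
\item at every ramification point over $s$, the image of $df$ is $T_sD$;
\item a \emph{meridian} of $D$, that is, a small loop around $D$ at $s$, acts with one cycle of length $e$ for each point over $s$.
\end{enumerate}

\begin{lema}\label{restrict}
Suppose that $S=S_1\times S_2$, and let $\Gamma$ be the monodromy group of $f$. For general $s_2\in S_2$, the monodromy group over $S_1\times\{s_2\}$ is a normal subgroup of $\Gamma$. It contains the meridians of all the branch components which dominate $S_2$.
\end{lema}
\begin{proof}
Over a dense open subset of $S_2$, the complement of the branch divisor is a locally trivial topological fibration \cite{Ve}, and its fibres are connected. Normality follows from the homotopy exact sequence. A general fibre meets each dominating component transversally at a general point, which gives the second assertion.
\end{proof}

\section{\textbf{Symmetric powers of rank two bundles on a theta divisor}}

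Throughout this section we fix an integer $e_0\geq 1$.

\begin{lema}\label{line}
There is a line bundle $L$ of degree $0$ on $C$ such that
\begin{enumerate}
\item $h^0(L\otimes\kappa)=h^0(L^{-1}\otimes\kappa)=1$;
\item $h^0(L^j\otimes\kappa)=0$ and $L^j\not\cong\mathcal O_C$ for $2\leq|j|\leq 2e_0$.
\end{enumerate}
\end{lema}
\begin{proof}
Let $\Theta:=\{L\mid h^0(L\otimes\kappa)>0\}$ be the theta divisor of the Jacobian. It is irreducible of dimension $g-1\geq1$. A general $L\in\Theta$ has $h^0(L\otimes\kappa)=1$ and is not torsion of order at most $2e_0$. By Riemann--Roch and Serre duality, $h^0(L^j\otimes\kappa)=h^0(L^{-j}\otimes\kappa)$. So it is enough to show that multiplication by $j\geq2$ does not map $\Theta$ to itself.

No non-zero translation preserves $\Theta$, so $[j]$ maps $\Theta$ birationally onto its image. If the image were $\Theta$, the projection formula would give
\[
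\Theta^g=([j]^*\Theta)^{g-1}\cdot\Theta=j^{2g-2}\,\Theta^g,
\]
which is absurd.
\end{proof}

\begin{prop}\label{ranktwo}
There is a rank two bundle $F$ on $C$ with trivial determinant such that
\begin{enumerate}
\item $H^0(F\otimes\kappa)$ is spanned by a nowhere vanishing section $s$;
\item $H^0(\Sym^{2e-1}F\otimes\kappa)=0$ for $2\leq e\leq e_0$;
\item $H^0(\Sym^{2e}F)=0$ for $1\leq e\leq e_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $L$ as in Lemma \ref{line}, and let $s_\pm$ span $H^0(L^{\pm1}\otimes\kappa)$. Let $(S,0)$ be the smooth base of a miniversal deformation of $F_0:=L\oplus L^{-1}$ with trivial determinant. We write its tangent vectors as
\[
\xi=(\xi_0,\xi_+,\xi_-)\in H^1(\mathcal O_C)\oplus H^1(L^2)\oplus H^1(L^{-2}).
\]
Use $x$ and $y$ to label the summands $L$ and $L^{-1}$. Then $\xi$ acts on the symmetric powers of $F_0$ as
\[
\xi_0(x\partial_x-y\partial_y)+\xi_+\,x\partial_y+\xi_-\,y\partial_x .
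\]
Recall that the cohomology of a family of bundles over $S$ is computed by a matrix of holomorphic functions vanishing at $0$. Its linear part is the cup product $H^0\rightarrow H^1$ with the Kodaira--Spencer class.

For $1\leq e\leq e_0$, the bundle $\Sym^{2e-1}F_0\otimes\kappa$ is the sum of the $L^j\otimes\kappa$ with $j$ odd and $|j|\leq 2e-1$. Only the summands with $j=\pm1$ have cohomology. They correspond to the monomials $v_+=x^ey^{e-1}$ and $v_-=x^{e-1}y^e$, and we have $y\partial_x v_+=ev_-$ and $x\partial_y v_-=ev_+$. Trivialise $H^1(L^{\pm1}\otimes\kappa)$ by the Serre pairing with $s_\mp$. The cohomology of $\Sym^{2e-1}F\otimes\kappa$ is then computed by a $2\times2$ matrix with linear part
\begin{equation}\label{matrix}
\begin{pmatrix}\ell_0& e\,\ell_+\\ e\,\ell_-&-\ell_0\end{pmatrix},
\qquad \ell_0:=\langle\xi_0,s_+s_-\rangle,\quad \ell_\pm:=\langle\xi_\pm,s_\mp^2\rangle .
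\end{equation}
By Serre duality, $\ell_0,\ell_+,\ell_-$ are non-zero linear forms on three different summands of $T_0S$. So they are linearly independent.

Let $f_e$ be the determinant of this matrix. Its initial form is $-(\ell_0^2+e^2\ell_+\ell_-)$, an irreducible quadric. Hence $f_1$ is irreducible, and $S':=\{f_1=0\}$ is an irreducible germ of hypersurface. We show that each of the three properties holds outside a nowhere dense subset of $S'$.

\textsf{Proof of (1).} On $S'$ we have $h^0(F\otimes\kappa)\geq1$. By \eqref{matrix}, the locus where $h^0=2$ has codimension at least $3$ in $S$. Suppose that a section of $F\otimes\kappa$ has a zero divisor $\Delta$ of degree $k\geq1$. Then $F$ is an extension of $A^{-1}$ by $A:=\kappa^{-1}(\Delta)$, and $k\leq g-1$ because $F$ is semistable. The stack of these extensions has dimension at most
\[
k-1-\chi(A^2)=3g-4-k .
\]
The stack of $SL_2$-bundles has dimension $3g-3$. So these bundles form a locus of codimension at least $2$ in $S$.

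\textsf{Proof of (2).} If $f_e$ vanished on $S'$, it would be divisible by $f_1$. Then $\ell_0^2+\ell_+\ell_-$ would divide $\ell_0^2+e^2\ell_+\ell_-$. This is false for $e\geq2$.

\textsf{Proof of (3).} The space $H^0(\Sym^{2e}F_0)$ is spanned by $x^ey^e$. Its cup product with $\xi$ is $(e\xi_+,e\xi_-)\in H^1(L^2)\oplus H^1(L^{-2})$. So the locus where $H^0(\Sym^{2e}F)\neq0$ has codimension at least $2g-2\geq2$ in $S$.
\end{proof}

\section{\textbf{A reduced component of the nilpotent cone}}

\begin{prop}\label{point}
There is a bundle $E\in\Bun^\circ$ with a Higgs field $\phi$ such that
\begin{enumerate}
\item $\phi$ is regular nilpotent at every point of $C$;
\item the kernel of the differential of $h_E$ at $\phi$ is $\CC\phi$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $F$ and $s$ as in Proposition \ref{ranktwo}, with $e_0=e_r$. Let $E$ be the bundle induced from $F$ by the principal homomorphism $SL_2\rightarrow G$. By \cite{Ko59},
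\[
\ad E=\bigoplus_{i=1}^r\Sym^{2e_i}F .
\]
Hence $H^0(\ad E)=0$. Put $\phi:=s^2\in H^0(\Sym^2F\otimes K)$. Since $s$ vanishes nowhere, $\phi$ is everywhere a non-zero nilpotent element of the principal $\mathfrak{sl}_2$. This proves (1).

The differential of $h_E$ at $\phi$ is $\psi\mapsto dI_\phi(\psi)$. Its kernel is therefore the space of sections of the subbundle $[\ad E,\phi]\subset\ad E\otimes K$. In the summand $\Sym^{2e_i}F\otimes K$, this subbundle consists of the multiples of $s$. So the kernel is
\[
\bigoplus_{i=1}^r s\cdot H^0(\Sym^{2e_i-1}F\otimes\kappa).
\]
We have $e_1=1$ and $e_i\geq2$ for $i\geq2$. By Proposition \ref{ranktwo}, the kernel is $\CC s^2$.
\end{proof}

Let $\lambda$ denote the Liouville form on the cotangent bundle of a chart.

\begin{thm}\label{divisor}
There is a chart $U$ with a smooth irreducible divisor $Z\subset U$ having the following properties. Let $\Lambda$ be the conormal bundle of $Z$ with its zero section removed.
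\begin{enumerate}
\item As a set, $h^{-1}(0)$ is the union of $\Lambda$ and the zero section of $T^*U$.
\item The map $h:T^*U\rightarrow B$ is a submersion at every point of $\Lambda$.
\item At the points of $\Lambda$ there is an equality of covectors on $T^*U$,
\begin{equation}\label{liouville}
\lambda=\sum_{k=1}^m a_k\,dh_k ,
\end{equation}
where $a_1,\dots,a_m$ are nowhere vanishing functions on $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
\textsf{Proof of (1) and (2).} Choose a chart $U$ with a point $u$ mapping to the bundle $E$ of Proposition \ref{point}. By Lemma \ref{submersion}, $h^{-1}(0)$ is smooth of dimension $m$ at $(u,\phi)$. Let $\Lambda_0$ be its component through this point, and let $Z$ be the image of $\Lambda_0$ in $U$. By Proposition \ref{point}(2), the projection $\Lambda_0\rightarrow U$ has rank $m-1$ at $(u,\phi)$. Since $\Lambda_0$ is conic and is not the zero section, it follows that $\dim Z=m-1$.

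By (H2), $\Lambda_0$ is the conormal variety of $Z$. Every component other than $\Lambda_0$ and the zero section is the conormal variety of an irreducible subvariety different from $Z$ and $U$. Such a subvariety cannot contain $Z$. We remove these subvarieties from $U$, together with the singular locus of $Z$. This gives (1). The locus in $\Lambda$ where $h$ is not a submersion is closed, proper and $\CC^*$-invariant. Removing its image gives (2).

\textsf{Proof of (3).} Let $\mathbf e$ be the Euler field of $T^*U$, so that $\iota_{\mathbf e}d\lambda=\lambda$. Define vector fields $X_k$ by $\iota_{X_k}d\lambda=dh_k$. By (H1) and (2), the $X_k$ commute and form a frame of the tangent bundle of $\Lambda$. Since $\mathbf e$ is tangent to $\Lambda$, we can write $\mathbf e=\sum a_kX_k$ on $\Lambda$. This is \eqref{liouville}.

The function $h_k$ has weight $w_k$ and $d\lambda$ has weight $1$, so $[\mathbf e,X_l]=(w_l-1)X_l$. On the other hand, $[\mathbf e,X_l]=-\sum_kX_l(a_k)X_k$ on $\Lambda$. Hence
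\[
X_k(a_k)=1-w_k\neq0 ,
\]
and no $a_k$ vanishes identically. The $a_k$ are homogeneous, so their zeros lie over a proper closed subset of $Z$. We remove this subset from $U$.
\end{proof}

From now on we fix such a pair $(U,Z)$. We denote by $\Gamma\subset S_N$ the monodromy group of the finite morphism
\begin{equation}\label{cover}
T^*(U\setminus Z)\rightarrow(U\setminus Z)\times B .
\end{equation}
It is transitive, because the source is irreducible.

\section{\textbf{The covering at infinity}}

Let $\overline{T^*U}$ be the fibrewise projective completion of $T^*U$. We write its points as $(u,[\phi:\epsilon])$.

\begin{defe}
We define $\mathcal X\subset\overline{T^*U}\times B$ by the equations
\[
h_k(u,\phi)=\epsilon^{w_k}b_k,\qquad k=1,\dots,m,
\]
and we denote by $p:\mathcal X\rightarrow U\times B$ the projection.
\end{defe}

The morphism $p$ is proper. The open subset $\{\epsilon\neq0\}$ is isomorphic to $T^*U$; we call its points \emph{finite}. By Theorem \ref{divisor}(1), the fibre over $(u,b)$ has no point at infinity if $u\notin Z$, and exactly one if $u\in Z$. So $p$ extends \eqref{cover}.

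Fix $u_0\in Z$. Choose coordinates $(z,t)=(z_1,\dots,z_{m-1},t)$ on $U$, centred at $u_0$, with $Z=\{t=0\}$.

\begin{prop}\label{normal}
There is a holomorphic function $\tau(z,y)$, defined near the origin of $\CC^{m-1}\times B$, with the following properties.
\begin{enumerate}
\item We have $\tau(z,0)=0$, and $\partial\tau/\partial y_k\,(0,0)\neq0$ for every $k$.
\item Near the point at infinity over any $(u_0,b^0)$, the scheme $\mathcal X$ is smooth with coordinates $(z,b,\epsilon)$. In these coordinates, $p$ keeps $z$ and $b$ and is given by
\begin{equation}\label{T}
t=T(z,b,\epsilon):=\tau(z,\epsilon\cdot b).
\end{equation}
\item We have $T=q(z,b)\,\epsilon^2+O(\epsilon^3)$, where $q(z,\cdot)$ is a non-zero linear form on $B$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Sigma\subset T^*U$ be the hypersurface of covectors $dt+\sum\zeta_i\,dz_i$. Then $\Sigma\cap h^{-1}(0)=\{t=0,\ \zeta=0\}$. Along $\Lambda$, the Euler field is transverse to $\Sigma$ and lies in the kernel of $dh$. So $h|_\Sigma$ is a submersion there, and $(z,y)$, with $y_k:=h_k$, are coordinates on $\Sigma$ near $(u_0,dt)$.

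Define $\tau$ by $t|_\Sigma=\tau(z,y)$. Then $\tau(z,0)=0$. At the point $(u_0,dt)$ we have $\lambda=dt$. So \eqref{liouville} gives $\partial\tau/\partial y_k(0,0)=a_k(u_0,dt)\neq0$. This proves (1).

Near the point at infinity we may normalise $\phi$ to lie in $\Sigma$. The equations of $\mathcal X$ then become $y=\epsilon\cdot b$, which proves (2). Finally, (3) holds with $q(z,b)=\sum_{w_k=2}\partial\tau/\partial y_k(z,0)\,b_k$.
\end{proof}

For even type, the involution $\phi\mapsto-\phi$ is $(z,b,\epsilon)\mapsto(z,b,-\epsilon)$ in these coordinates. We write it as $x\mapsto-x$.

Let $B^\circ\subset B$ be a dense Zariski open subset which consists of regular values of $h_{u_0}$, and on which $q(0,b)\neq0$.

\begin{coro}\label{count}
The map $h_{u_0}$ is dominant. Over $B^\circ$ it is a connected unramified covering of degree $N-2$.
\end{coro}
\begin{proof}
For $b\in B^\circ$, the fibre $p^{-1}(u_0,b)$ is a finite intersection of $m$ hypersurfaces of degrees $w_k$ in $\mathbb P^m$. So it has length $N$. The point at infinity has length $2$ by Proposition \ref{normal}(3), and the other points are reduced. Hence there are $N-2>0$ finite points. An \'etale map with fibres of constant finite cardinality is a covering. This one is connected, because $h_{u_0}^{-1}(B^\circ)$ is Zariski open in a vector space.
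\end{proof}

\section{\textbf{Monodromy along two branch divisors}}

\begin{prop}\label{transp}
A meridian of $Z\times B$ acts as a transposition $(1\,2)$. The stabiliser of the set $\{1,2\}$ in $\Gamma$ acts transitively on the other $N-2$ points.
\end{prop}
\begin{proof}
Let $b\in B^\circ$. Since $p$ is proper, Proposition \ref{normal} and Corollary \ref{count} describe it over a neighbourhood of $(u_0,b)$. It consists of $N-2$ unramified sheets and one double sheet, which is branched along $t=0$. This proves the first assertion.

Let $\gamma$ be a loop in $B^\circ$ based at $b$. By compactness, the same decomposition holds along $\{u\}\times\gamma$ for all $u\notin Z$ close enough to $u_0$. The monodromy along $\{u\}\times\gamma$ therefore preserves the two points near infinity. On the other points it acts as $\gamma$ acts on $h_{u_0}^{-1}(b)$. By Corollary \ref{count}, finitely many such loops generate a transitive group on these points.
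\end{proof}

We next look at the points where more than two sheets go to infinity. Let $H\subset B$ be the hyperplane $\{q(0,b)=0\}$.

\begin{lema}\label{nu}
There is $b^0\in H$ such that $T(0,b^0,\epsilon)$ is not identically zero.
\end{lema}
\begin{proof}
Otherwise $h_{u_0}^{-1}(b)$ would contain a curve for every $b\in H$, by \eqref{T}. Then $h_{u_0}^{-1}(H)$ would have dimension $m$. This is impossible, because $h_{u_0}$ is dominant.
\end{proof}

Fix such a $b^0$, and let $\nu\geq3$ be the order of $T(0,b^0,\epsilon)$ at $\epsilon=0$. Let $x^0\in\mathcal X$ be the point at infinity over $(u_0,b^0)$. The germ of $p$ at $x^0$ is finite of degree $\nu$. Its Jacobian is
\begin{equation}\label{jac}
\partial T/\partial\epsilon=\epsilon\,\rho,\qquad \rho=2q(z,b)+O(\epsilon).
\end{equation}
Hence $R:=\{\rho=0\}$ is a smooth germ of hypersurface through $x^0$, different from $\{\epsilon=0\}$. The ramification index of $p$ along $R$ is $2$.

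The function $t$ does not vanish identically on $R$. Otherwise $p(R\setminus\{\epsilon=0\})$ would contain an open subset of $Z\times B$. But $p$ is unramified at the finite points over a general point of $Z\times B$, by generic smoothness of $T^*U|_Z\rightarrow Z\times B$. It follows that $p(R)$ lies in the closure of one irreducible component $D$ of the branch divisor of \eqref{cover}.

\begin{prop}\label{fold}
\begin{enumerate}
\item The divisor $D$ dominates both $U$ and $B$.
\item For odd type, a meridian of $D$ acts as a transposition. For even type, it acts as $(\phi\ \phi')(-\phi\ {-\phi'})$ with $\phi'\neq\pm\phi$.
\end{enumerate}
\end{prop}
\begin{proof}
At a ramification point $x=(z,b,\epsilon)$ near $x^0$, the image of $dp$ is the kernel of the covector
\begin{equation}\label{theta}
\theta(x):=dt-\sum_i\frac{\partial T}{\partial z_i}\,dz_i-\sum_k\epsilon^{w_k}\,\tau_k(z,\epsilon\cdot b)\,db_k ,
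\qquad \tau_k:=\frac{\partial\tau}{\partial y_k}.
\end{equation}
We have $\theta(x)\rightarrow dt$ as $x\rightarrow x^0$. Call $x\in R$ \emph{good} if $p(x)$ is a general point of $D$ in the sense of \ref{mono}. The good points are dense in $R$, because $p|_R$ is finite. At a good point, $\theta(x)$ is conormal to $D$.

\textsf{Proof of (1).} At a good point near $x^0$, both the $dt$-component and the $db_k$-components of $\theta(x)$ are non-zero. So $D$ is not the inverse image of a divisor in either factor.

\textsf{Proof of (2).} We claim that, for a good point $x$ close enough to $x^0$, the only ramification points of $p$ over $p(x)$ are $x$ and, for even type, $-x$. By \ref{mono}, this implies (2).

Suppose that the claim fails. Then there are good points $x_j\rightarrow x^0$ and other ramification points $x_j'$ with $p(x_j')=p(x_j)$. By \ref{mono}(1), the covector $\theta(x_j)$ annihilates the image of $dp$ at $x'_j$. Since $p$ is proper, we may assume that $x_j'$ converges to a point $x'$ over $(u_0,b^0)$.

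If $x'$ were finite, then $p^*dt$ would vanish at $x'$. This is impossible, because $T^*U\rightarrow U$ is a submersion. Hence $x'=x^0$, and we can write
\[
x_j=(z^j,b^j,\epsilon_j),\qquad x'_j=(z^j,b^j,\epsilon'_j),
\]
with $\epsilon_j$ and $\epsilon_j'$ non-zero and tending to $0$. The covectors $\theta(x_j)$ and $\theta(x_j')$ have the same kernel and the same $dt$-component, so they are equal. By \eqref{theta},
\begin{equation}\label{equal}
\epsilon_j^{w_k}\,\tau_k(z^j,\epsilon_j\cdot b^j)=(\epsilon'_j)^{w_k}\,\tau_k(z^j,\epsilon'_j\cdot b^j)\qquad\text{for all }k .
\end{equation}
Every $\tau_k(0,0)$ is non-zero, so $(\epsilon'_j/\epsilon_j)^{w_k}\rightarrow1$ for every $k$. For odd type, $\gcd(w_k)=1$, and so $\epsilon_j'/\epsilon_j\rightarrow1$. For even type, we arrange the same by replacing $x_j'$ with $-x_j'$ where necessary.

Now take $k$ with $w_k=2$, and choose a square root of $\tau_k$ near the origin. The function
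\[
\epsilon\mapsto\epsilon\,\tau_k(z,\epsilon\cdot b)^{1/2}
\]
is injective on a fixed disc, for all $(z,b)$ near $(0,b^0)$. By \eqref{equal}, its values at $\epsilon_j$ and $\epsilon_j'$ agree up to sign. Their ratio tends to $1$, so they agree for large $j$. Hence $\epsilon_j'=\epsilon_j$, a contradiction.
\end{proof}

\section{\textbf{Computation of the Galois groups}}

\begin{thm}\label{total}
We have $\Gamma=S_N$ for odd type, and $\Gamma=W(B_n)$ for even type.
\end{thm}
\begin{proof}
\textsf{Odd type.} Form a graph on the $N$ sheets by joining $i$ and $j$ when $(i\,j)\in\Gamma$. It is enough to show that this graph is connected. The group $\Gamma$ permutes its components transitively, so they all have the same size.

We first show that this size is at least $3$. Let $\widetilde\Omega\rightarrow\Omega$ be a finite representative of the germ of $p$ at $x^0$, where $\Omega$ is a small ball and $\widetilde\Omega$ is connected and open in $\mathcal X$. Let $\Omega^\circ\subset\Omega$ be the complement of $Z\times B$ and of the branch divisor of \eqref{cover}. Over $\Omega^\circ$, the manifold $\widetilde\Omega$ gives a connected subcovering with $\nu\geq3$ sheets.

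The group $\pi_1(\Omega^\circ)$ is generated by meridians. By \eqref{jac}, a meridian which moves one of these $\nu$ sheets is a meridian of $Z\times B$ or of $D$. By Propositions \ref{transp} and \ref{fold}, it is a transposition in $S_N$, and it exchanges two of the $\nu$ sheets. These transpositions generate a transitive group on the $\nu$ sheets. So the $\nu$ sheets lie in one component of the graph.

Now consider the component containing the pair $\{1,2\}$ of Proposition \ref{transp}. It contains a third point, and it is preserved by the stabiliser of $\{1,2\}$. Hence it contains all the points.

\textsf{Even type.} We know that $\Gamma\subset W(B_n)$. An element of $W(B_n)$ which is a transposition of the $N$ points is a sign change. By Proposition \ref{transp} and transitivity, $\Gamma$ contains all the sign changes. By the same proposition, the image of $\Gamma$ in $S_n$ is $2$-transitive. It contains a transposition by Proposition \ref{fold}, so it is $S_n$. Therefore $\Gamma=W(B_n)$.
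\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Gamma_b$ be the monodromy group of \eqref{cover} over $(U\setminus Z)\times\{b\}$, for general $b$. By Lemma \ref{restrict} and Proposition \ref{fold}(1), it is normal in $\Gamma$ and contains the meridians of $D$. Since $b\in B^\circ$, it also contains the transposition of Proposition \ref{transp}. The conjugates of these elements generate $S_N$ for odd type and $W(B_n)$ for even type. So $\Gamma_b=\Gamma$.

Generically, this covering is the pull-back of $\pi_b$ by the dominant map $U\dashrightarrow M$. Hence the Galois group of $\pi_b$ contains $\Gamma_b$. It is also contained in $S_N$, respectively in $W(B_n)$, so the two groups are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{restrict} and Proposition \ref{fold}(1), the Galois group of $h_u$, for general $u\in U$, is normal in $\Gamma$ and contains the meridians of $D$. For odd type it is therefore $S_N$. For even type, the conjugates of $(\phi\ \phi')(-\phi\ {-\phi'})$ in $W(B_n)$ generate $W(D_n)$. The reverse inclusion is Lemma \ref{upper}.
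\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Intermediate fields correspond to blocks containing a given point $\phi$ of the fibre. The group $S_N$ is primitive. In $W(B_n)$, the stabiliser of $\phi$ has three orbits, namely $\{\phi\}$, $\{-\phi\}$ and the remaining points. A block containing $\phi$ is a union of these orbits, and its size divides $N$. So the only non-trivial one is $\{\pm\phi\}$. This proves (1).

For $G=SL_2$ and $g=2$ we have $n=4$, and $W(B_4)$ is solvable. In all other cases $N\geq64$ by \eqref{degree}. Both Galois groups then have a quotient $S_k$ with $k\geq5$. This proves (2).
\end{proof}

\begin{rema}\label{other}
The argument needs a Higgs field which is regular nilpotent at every point of $C$. A vector bundle carrying such a field has degree divisible by its rank, so the argument does not apply in other degrees. The answer there can be different. For rank two, odd determinant and $g=2$, the moduli space is an intersection of two quadrics. The three Hamiltonians are then simultaneously diagonal on a general cotangent space (\cite{Hi22}, \cite{BEHLV}), and the Galois group of $h_E$ is $(\mathbb Z/2)^3$.
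\end{rema}

\end{document}
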